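\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Th}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\tE}{\widetilde{\E}}
\newcommand{\subn}{\mathrel{\unlhd\!\unlhd}}

\title[Products in fusion systems via cosets]{Products in fusion systems via cosets in regular localities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a normal subsystem over $T$ of a saturated fusion system $\F$, and let $\mD$ be subnormal in $N_\F(T)$. Henke constructed a product $\E\mD$, which is subnormal in $\F$, and normal if $\mD$ is normal in $N_\F(T)$. We give a simpler proof of this theorem. The point is that, if $\N$ is a partial normal subgroup of a regular locality $\L$ and $T=S\cap\N$, then the cosets $\N g$ with $g\in N_\L(T)$ multiply as they would in a group. This replaces both the quotient localities and the minimal counterexample of the original proof. It also shows that $\N\K$ is a partial subgroup for every partial subgroup $\K$ of $N_\L(T)$.
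\end{abstract}

\maketitle

\section{Introduction}

Localities are partial groups which Chermak \cite{Che13,Che22} attached to saturated fusion systems. Since they have elements, they allow constructions that have no obvious counterpart in a fusion system. Henke \cite{Hen21} used them to define the product of a normal subsystem over $T$ with a subnormal subsystem of the normalizer of $T$. This note gives a simpler proof of her theorem. We use the language of \cite{AKO} for fusion systems and that of \cite{Che22,Hen23} for localities.

\smallskip

We first recall the setting. Let $(\L,\Delta,S)$ be a locality with product $\Pi\colon\D\rightarrow\L$. For subsets $\mathcal X,\Y$ of $\L$, write $\mathcal X\Y$ for the set of products $xy$ with $x\in\mathcal X$, $y\in\Y$ and $(x,y)\in\D$. For a partial subgroup $\H$, let
\[\Psi(\H):=\F_{S\cap\H}(\H)\]
be the fusion system over $S\cap\H$ generated by conjugation with elements of $\H$. Every saturated fusion system $\F$ has the form $\Psi(\L)$ for a \emph{regular} locality $\L$. Chermak and Henke \cite{CH22} showed that $\Psi$ then matches the partial subnormal subgroups of $\L$ with the subnormal subsystems of $\F$. So the main task is to understand products $\N\K$, where $\N\unlhd\L$ and $\K$ is subnormal in $N_\L(S\cap\N)$.

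\smallskip

In a finite group one simply multiplies a subnormal series of $\K$ by $\N$ and applies the Frattini argument. In a locality there is an obstacle: if a letter $nk$ of a word in $\D$ is replaced by the two letters $n,k$, the word may leave $\D$. In \cite{Hen21} the case of normal $\K$ is treated first, using quotient localities and the product theorem of \cite{Hen15}. The subnormal case is then settled by an analysis of a minimal counterexample. We show that, in a regular locality, the obstacle never occurs. The argument for groups therefore goes through and gives the following result.

\begin{Th}\label{T:NK}
Let $\N$ be a partial normal subgroup of a regular locality $(\L,\Delta,S)$ and set $T:=S\cap\N$. Let $\K$ and $\K'$ be partial subgroups of $N_\L(T)$.
\begin{itemize}
\item[(a)] $\N\K=\K\N$ is a partial subgroup of $\L$, and $\N\K\cap N_\L(T)=N_\N(T)\K$.
\item[(b)] If $\K\unlhd\K'$, then $\N\K\unlhd\N\K'$. In particular, $\K\unlhd N_\L(T)$ implies $\N\K\unlhd\L$.
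\item[(c)] If $\K\subn N_\L(T)$, then $\N\K\subn\L$ and $S\cap\N\K=T(S\cap\K)$.
\end{itemize}
\end{Th}

Part (c) is \cite[Theorem~2]{Hen21}. Parts (a) and (b) need no subnormality assumption. Translating to fusion systems, we obtain the main theorem of that paper.

\begin{Th}[{Henke \cite[Theorem~3]{Hen21}}]\label{T:ED}
Let $\F$ be a saturated fusion system over $S$. Suppose $\E\unlhd\F$ is a subsystem over $T$ and $\mD\subn N_\F(T)$ is a subsystem over $R$. Then $\F$ has a subnormal subsystem $\E\mD=(\E\mD)_\F$ over $TR$ with the following properties.
\begin{itemize}
\item[(a)] $\E\unlhd\E\mD$ and $\mD\subn N_{\E\mD}(T)$, and $\E\mD$ is the smallest subnormal subsystem of $\F$ satisfying these two conditions.
\item[(b)] If $\mD\unlhd N_\F(T)$, then $\E\mD\unlhd\F$ and $\mD\unlhd N_{\E\mD}(T)$.
\item[(c)] Suppose $\E\subn\tE\subn\F$ and $\mD\subn N_{\tE}(T)$. Then $\E\unlhd\tE$ and $\E\mD\subn\tE$. If also $\mD\unlhd N_\F(T)$, then $\E\mD\unlhd\tE$ and $\mD\unlhd N_{\tE}(T)$.
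\item[(d)] $N_{\E\mD}(T)=(N_\E(T)\mD)_{N_\F(T)}$.
\item[(e)] For every regular locality $(\L,\Delta,S)$ over $\F$, there are unique $\N\unlhd\L$ and $\K\subn N_\L(T)$ with $\Psi(\N)=\E$ and $\Psi(\K)=\mD$. They satisfy $\N\K\subn\L$, $S\cap\N\K=TR$ and $\Psi(\N\K)=\E\mD$.
\end{itemize}
\end{Th}

The new step is Lemma~\ref{L:Split}(b), which applies to \emph{every} factorization $f=ng$ with $n\in\N$ and $g\in N_\L(T)$. It combines two ideas that are used separately in \cite{Hen21}. One is to compare a given factorization with the one from Stellmacher's Splitting Lemma, as in \cite[Lemma~2.1]{Hen21}. The other is to test membership in $\D$ on $T^*:=S\cap F^*(\L)$, as in \cite[Section~4]{Hen21}. For factors lying in $N_\L(T^*)$, the latter idea also appears in \cite[Section~3.3]{Hen22}, and Grazian and Henke \cite[Theorem~6.1]{GH22} use it to show that $\N H$ is a partial subgroup for subgroups $H$ of $N_\L(T^*)$. The reordering of words in Lemma~\ref{L:Cosets} is Chermak's Frattini calculus \cite[Section~3]{Che22}.

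\smallskip

Lemmas~\ref{L:Normalizer} and~\ref{L:NHT} and the final translation follow \cite{Hen21} in condensed form. We prove them in full, so no result of \cite{Hen21} is assumed. The general theory that we quote from \cite{Che22,CH22,Hen23} is also the background of that paper.

\section{Cosets of partial normal subgroups}\label{S:Cosets}

In this section $(\L,\Delta,S)$ is any locality, $\N\unlhd\L$, $T:=S\cap\N$ and $\M:=N_\L(T)$.

\subsection{Basic background}

Concatenation of words is denoted by $\circ$. A subword of a word in $\D$ lies in $\D$, and it may be replaced by its product without leaving $\D$ or changing the total product. If $(x,y)\in\D$, then
\[(xy)^{-1}=y^{-1}x^{-1},\qquad x^{-1}(xy)=y,\qquad (xy)y^{-1}=x,\]
and all these products are defined \cite[Lemma~1.4]{Che22}. We call the last two rules \emph{cancellation}.

For a word $w=(f_1,\dots,f_r)$, let $S_w$ be the set of $x\in S$ whose successive conjugates $x^{f_1},(x^{f_1})^{f_2},\dots$ are all defined and lie in $S$. We use four facts from \cite{Che22}. The first two are in Section~2 there, the third is Lemma~3.2, and the fourth combines the Frattini Lemma (Corollary~3.11) with the Splitting Lemma (Lemma~3.12).

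\begin{itemize}
\item[(L1)] $S_w$ is a subgroup of $S$, and $w\in\D$ if and only if $S_w\in\Delta$. The set $\Delta$ is closed under overgroups in $S$. Conjugation by $f\in\L$ is an isomorphism $S_f\rightarrow S_{f^{-1}}$, whose inverse is conjugation by $f^{-1}$.
\item[(L2)] If $w\in\D$, then $S_w\leq S_{\Pi(w)}$, and on $S_w$ successive conjugation by the letters of $w$ agrees with conjugation by $\Pi(w)$.
\item[(L3)] Let $g\in\M$. If $n\in\N$ and $(g,n)\in\D$, then there is $n'\in\N$ with $(n',g)\in\D$, $gn=n'g$ and $S_{(g,n)}=S_{(n',g)}$. Conversely, every pair $(n',g)\in\D$ with $n'\in\N$ arises in this way.
\item[(L4)] Every $f\in\L$ is a product $mh$ with $m\in\N$, $h\in\M$ and $S_f=S_{(m,h)}$. In particular, $\L=\N\M$.
\end{itemize}

The subgroup $T$ is strongly closed in $\F_S(\L)$. So $\M=\{g\in\L\colon T\leq S_g\}$, and this is a partial subgroup containing $S$.

\subsection{Multiplying cosets}

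Fix a subgroup $Q\leq S$ such that
\begin{equation}\label{E:Q}
Q\mbox{ is strongly closed in }\F_S(\L),\mbox{ and }P\cap Q\in\Delta\mbox{ for all }P\in\Delta.
\end{equation}
By a \emph{factorization} of $f\in\L$ we mean an expression $f=ng$ with $n\in\N$, $g\in\M$ and $(n,g)\in\D$. We call it \emph{$Q$-split} if $S_f\cap Q\leq S_{(n,g)}$.

\begin{lemma}\label{L:Cosets}
Let $(f_1,\dots,f_r)\in\D$, and let $f_i=n_ig_i$ be a $Q$-split factorization for each $i$. Then $(g_1,\dots,g_r)\in\D$ and $f_1\cdots f_r\in\N(g_1\cdots g_r)$.
\end{lemma}

\begin{proof}
Suppose $v,v'\in\D$ have the same product and $S_v\cap Q\leq S_{v'}$. We claim that in any word $w=u\circ v\circ u'\in\D$ the subword $v$ may be replaced by $v'$. Indeed, $u$ conjugates $S_w\cap Q$ into $S_v\cap Q$, and there $v$ and $v'$ act in the same way by (L2). Hence $S_w\cap Q\leq S_{u\circ v'\circ u'}$. By \eqref{E:Q} and (L1), the word $u\circ v'\circ u'$ lies in $\D$. Its product is $\Pi(u\circ(\Pi(v))\circ u')=\Pi(w)$.

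By the claim, we may replace each $f_i$ by $(n_i,g_i)$, and then use (L3) to move the letters $g_i$ to the right. This gives a word $(n_1',\dots,n_r',g_1,\dots,g_r)\in\D$ with all $n_i'\in\N$ and with product $f_1\cdots f_r$. The lemma follows.
\end{proof}

\begin{lemma}\label{L:Split}
Let $f=ng$ be a factorization, and write $f=mh$ as in \textup{(L4)}.
\begin{itemize}
\item[(a)] There is $a\in\N\cap\M$ with $n=ma$ and $h=ag$.
\item[(b)] If $Q\leq S_a$ for all $a\in\N\cap\M$, then the factorization $f=ng$ is $Q$-split.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} By (L2) we have $S_{(n,g)}\leq S_f\leq S_m$. So $(m,m^{-1},n,g)\in\D$ by (L1). Put $a:=m^{-1}n\in\N$. Then $ma=n$ and $ag=m^{-1}f=h$. By cancellation, $a=hg^{-1}\in\M$.

\smallskip

\textbf{(b)} Take $a$ as in (a), so that $a^{-1}h=g$. Let $x\in S_f\cap Q$. Then $x\in S_{(m,h)}$, and $x^m\in Q\leq S_a$ because $Q$ is strongly closed. Hence, by (L2),
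\[x\in S_{(m,a,a^{-1},h)}\leq S_{(ma,\,a^{-1}h)}=S_{(n,g)}.\qedhere\]
\end{proof}

\section{Regular localities}

\subsection{Background}

Let $\F$ be a saturated fusion system over $S$. A locality $(\L,\Delta,S)$ with $\F_S(\L)=\F$ is a \emph{linking locality} if $\F^{cr}\subseteq\Delta$ and the groups $N_\L(P)$ with $P\in\Delta$ are of characteristic $p$. It is \emph{regular} if moreover $\Delta=\delta(\F)$. Here, if $F^*(\F)$ is a system over $T^*$, then
\begin{equation}\label{E:delta}
\delta(\F)=\{P\leq S\colon P\cap T^*\in F^*(\F)^s\}
\end{equation}
by \cite[Lemma~7.21]{CH22}, where $F^*(\F)^s$ is the set of subcentric subgroups of $F^*(\F)$. As usual, $E(\F)$ is the layer of $\F$, and $*$ denotes a central product. We quote the following results.

\begin{itemize}
\item[(R1)] A regular locality over $\F$ exists. The set $\delta(\F)$ contains $\F^{cr}$ and is closed under $\F$-conjugacy and overgroups. Moreover, $P\in\delta(\F)$ if and only if $PO_p(\F)\in\delta(\F)$ \cite[Lemmas~10.4 and~10.6]{Hen23}.
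\item[(R2)] If $\L$ is a linking locality over $\F$, then every element of $\L$ normalizes $O_p(\F)$ \cite[Theorem~E(a)]{CH22}. If $T$ is strongly closed, then $(N_\L(T),\Delta,S)$ is a linking locality over $N_\F(T)$ \cite[Lemma~3.35(b)]{Hen23}.
\item[(R3)] With $\mathcal O:=\F_{O_p(\F)}(O_p(\F))$, we have $F^*(\F)=E(\F)*\mathcal O$. If $\E\unlhd\F$ is a subsystem over $T$, then $E(N_\F(T))=E(C_\F(\E))$ and $F^*(\F)=E(C_\F(\E))*(E(\E)*\mathcal O)$ \cite[Theorem~7.10(e), Lemmas~2.16(c) and~7.13(c), Corollary~7.18]{CH22}.
\item[(R4)] Let $\F_1*\F_2$ be a central product of systems over $S_1$ and $S_2$, and let $P_i\leq S_i$. Then $P_1P_2\in(\F_1*\F_2)^s$ if and only if $P_1\in\F_1^s$ and $P_2\in\F_2^s$ \cite[Lemma~2.14(g)]{Hen23}.
\end{itemize}

For a regular locality $(\L,\Delta,S)$ over $\F$ we also need the dictionary of Chermak and Henke.

\begin{itemize}
\item[(D1)] $\Psi$ is a bijection from the partial subnormal subgroups of $\L$ to the subnormal subsystems of $\F$. For $\H,\H'\subn\L$, we have $\H\subseteq\H'$ if and only if $\Psi(\H)\subn\Psi(\H')$, and $\H\unlhd\L$ if and only if $\Psi(\H)\unlhd\F$ \cite[Theorems~A and~F]{CH22}.
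\item[(D2)] If $\H\unlhd\H'\subn\L$, then $\Psi(\H)\unlhd\Psi(\H')$ \cite[Proposition~7.1(c)]{CH22}.
\item[(D3)] If $\N\unlhd\L$, then $\N$ centralizes the subgroup of $S$ over which $C_\F(\Psi(\N))$ is defined (\cite[Theorem~E(c)]{CH22} and \cite[Theorem~10.16(e), Lemma~3.5]{Hen23}).
\end{itemize}

\subsection{The normalizer of $T$}

\begin{lemma}\label{L:Normalizer}
Let $(\L,\Delta,S)$ be a regular locality over $\F$ and $\N\unlhd\L$. Set $T:=S\cap\N$, $\M:=N_\L(T)$ and $\G:=N_\F(T)$, and let $F^*(\F)$ be a system over $T^*$.
\begin{itemize}
\item[(a)] $Q:=T^*$ satisfies \eqref{E:Q}, and $T^*\leq S_a$ for all $a\in\N\cap\M$.
\item[(b)] $(\M,\delta(\G),S)$ is a regular locality over $\G$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\E:=\Psi(\N)$ and $U:=O_p(\G)$. By (R3),
\[F^*(\F)=\Y*\Z\quad\mbox{and}\quad F^*(\G)=\Y*\F_U(U),\]
where $\Y=E(C_\F(\E))$ is a system over some $Y\leq S$, and $\Z$ is a system over some $Z\leq TO_p(\F)\leq U$.

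\smallskip

\textbf{(a)} Condition \eqref{E:Q} follows from $F^*(\F)\unlhd\F$ and \eqref{E:delta}. An element $a\in\N\cap\M$ centralizes $Y$ by (D3), and it normalizes $T$ and $O_p(\F)$ by (R2). So $S_a$ contains $YZ=T^*$.

\smallskip

\textbf{(b)} If $U\leq P\leq S$, then $P\cap YZ=(P\cap Y)Z$ and $P\cap YU=(P\cap Y)U$. The underlying $p$-group of a fusion system is subcentric. So by \eqref{E:delta} and (R4), each of the conditions $P\in\delta(\F)$ and $P\in\delta(\G)$ is equivalent to $P\cap Y\in\Y^s$. With (R1) we obtain
\[\delta(\G)=\{P\leq S\colon PU\in\Delta\}.\]
By (R2), $(\M,\Delta,S)$ is a linking locality over $\G$, and all elements of $\M$ normalize $U$. Thus a word $w$ in $\M$ satisfies $U\leq S_w$, and so it lies in $\D$ if and only if $S_w\in\delta(\G)$. By (R1), it follows that $(\M,\delta(\G),S)$ is a locality over $\G$ with $\G^{cr}\subseteq\delta(\G)$. For $P\in\delta(\G)$, the group $N_\M(P)$ is the normalizer of $P$ in $N_\M(PU)$. It has characteristic $p$, since this property passes to normalizers of $p$-subgroups \cite[Lemma~1.1(b)]{Hen23}.
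\end{proof}

\section{The proof of Theorem~\ref{T:NK}}

We use one elementary fact. If $S$ is a Sylow $p$-subgroup of a finite group $G$, $A\unlhd G$ and $K\subn G$, then
\begin{equation}\label{E:Sylow}
S\cap AK=(S\cap A)(S\cap K).
\end{equation}
Indeed, $S\cap A$ and $S\cap K$ are Sylow subgroups of $A$ and $K$, so their product is a Sylow subgroup of $AK$.

\begin{proof}[Proof of Theorem~\ref{T:NK}]
Put $\M:=N_\L(T)$. By Lemmas~\ref{L:Normalizer}(a) and~\ref{L:Split}(b), every factorization is $T^*$-split. So Lemma~\ref{L:Cosets} gives the following rule: if $g_i\in\M$, $f_i\in\N g_i$ and $(f_1,\dots,f_r)\in\D$, then
\begin{equation}\label{E:Rule}
(g_1,\dots,g_r)\in\D\quad\mbox{and}\quad f_1\cdots f_r\in\N(g_1\cdots g_r).
\end{equation}
Moreover, (L3) gives $\N g=g\N$ and hence $(\N g)^{-1}=\N g^{-1}$ for all $g\in\M$.

\smallskip

\textbf{(a)} These rules show that $\N\K=\K\N$ is closed under inversion and products. If $n\in\N$, $k\in\K$ and $nk\in\M$, then $n=(nk)k^{-1}\in\M$. Hence $\N\K\cap\M=(\N\cap\M)\K$.

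\smallskip

\textbf{(b)} Let $x\in\N k$ and $f\in\N g$, where $k\in\K$, $g\in\K'$ and $(f^{-1},x,f)\in\D$. By \eqref{E:Rule}, $k^g$ is defined and $x^f\in\N k^g\subseteq\N\K$. For the last assertion use $\L=\N\M$.

\smallskip

\textbf{(c)} By (b), multiplication by $\N$ turns a subnormal series of $\K$ in $\M$ into one of $\N\K$ in $\L$. Since $T^*\in\Delta$, the normalizer $G:=N_\M(T^*)$ is a finite group. It has $S$ as a Sylow subgroup, as $S$ is a maximal $p$-subgroup of $\L$. By Lemma~\ref{L:Normalizer}(a), $A:=\N\cap\M$ lies in $G$, so $A\unlhd G$. Also $K:=\K\cap G\subn G$. By (a), each $s\in S\cap\N\K$ has the form $ak$ with $a\in A$ and $k\in\K$, and then $k=a^{-1}s\in K$. Thus $S\cap\N\K=S\cap AK=T(S\cap\K)$ by \eqref{E:Sylow}.
\end{proof}

\section{Products in fusion systems}

\begin{lemma}\label{L:NHT}
Let $(\L,\Delta,S)$ be a locality, $\N\unlhd\L$, $T:=S\cap\N$ and $\M:=N_\L(T)$. If $\N\subseteq\H\subn\L$, then $\H\cap\M\subn\M$ and $N_{\Psi(\H)}(T)=\Psi(\H\cap\M)$.
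\end{lemma}

\begin{proof}
For the first claim, intersect a subnormal series of $\H$ with $\M$. Both fusion systems are defined over $S\cap\H$, and the generators of $\Psi(\H\cap\M)$ normalize $T$. Conversely, a morphism of $N_{\Psi(\H)}(T)$ extends to a morphism of $\Psi(\H)$ whose domain contains $T$. This extension is a composite of restrictions of conjugation maps by elements of $\H$. As $T$ is strongly closed, each of these elements in turn lies in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ED}]
Choose a regular locality $(\L,\Delta,S)$ over $\F$. By (D1), $\E=\Psi(\N)$ for a unique $\N\unlhd\L$, and $S\cap\N=T$. Put $\M:=N_\L(T)$ and $\G:=N_\F(T)$. By Lemma~\ref{L:Normalizer}(b), we may also apply (D1) and (D2) to $\M$ and $\G$. Thus $\mD=\Psi(\K)$ for a unique $\K\subn\M$, and $S\cap\K=R$. By Theorem~\ref{T:NK}(c) and (D1),
\[\E\mD:=\Psi(\N\K)\]
is a subnormal subsystem of $\F$ over $TR$.

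\smallskip

\textbf{(c)} Write $\tE=\Psi(\H)$ with $\H\subn\L$. By (D1), $\N\subseteq\H$. So $N_{\tE}(T)=\Psi(\H\cap\M)$ by Lemma~\ref{L:NHT}, and (D1) for $\M$ gives $\K\subseteq\H\cap\M$. Hence $\N\unlhd\H$ and $\N\K\subseteq\H$, which yields $\E\unlhd\tE$ and $\E\mD\subn\tE$. If $\mD\unlhd\G$, then $\K\unlhd\M$, and $\N\K\unlhd\L$ by Theorem~\ref{T:NK}(b). So $\N\K\unlhd\H$ and $\K\unlhd\H\cap\M$, and (D2) gives the remaining claims.

\smallskip

\textbf{(a)} We have $\N\unlhd\N\K$ and $\K\subseteq\N\K\cap\M$. So $\E\unlhd\E\mD$ by (D2), and $\mD\subn N_{\E\mD}(T)$ by (D1) and Lemma~\ref{L:NHT}. Minimality follows from (c).

\smallskip

\textbf{(b)} Here $\N\K\unlhd\L$, so $\E\mD\unlhd\F$ by (D1). Now apply (c) with $\tE=\E\mD$.

\smallskip

\textbf{(e)} Part (a) characterizes $\E\mD$ without reference to $\L$. So every choice of $\L$ leads to the same subsystem, and (e) holds by construction.

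\smallskip

\textbf{(d)} By Lemma~\ref{L:NHT} and (D1), $N_\E(T)=\Psi(\N\cap\M)$ is a normal subsystem of $\G$ over $T$. Since $N_\G(T)=\G$ and $N_\M(T)=\M$, the product $(N_\E(T)\mD)_\G$ is defined, and by (e) it can be computed in the regular locality $\M$. Using Theorem~\ref{T:NK}(a) and Lemma~\ref{L:NHT}, we get
\[(N_\E(T)\mD)_\G=\Psi\bigl((\N\cap\M)\K\bigr)=\Psi(\N\K\cap\M)=N_{\E\mD}(T).\qedhere\]
\end{proof}

\section{A remark on arbitrary localities}

The proof of Theorem~\ref{T:ED} is complete, and it did not need \cite[Theorem~1]{Hen21}, which concerns arbitrary localities. That result also follows from Section~\ref{S:Cosets}, now with $Q=S$. The first paragraph of the proof below is Henke's argument, and the second replaces her passage to $\L/\N$.

\begin{prop}[{\cite[Theorem~1]{Hen21}}]
Let $(\L,\Delta,S)$ be a locality, $\N\unlhd\L$, $T:=S\cap\N$ and $\K\unlhd\M:=N_\L(T)$. Then $\N\K=\K\N\unlhd\L$ and $S\cap\N\K=T(S\cap\K)$. Each $f\in\N\K$ can be written as $f=nk=kn'$ with $n,n'\in\N$, $k\in\K$ and $S_f=S_{(n,k)}=S_{(k,n')}$.
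\end{prop}

\begin{proof}
Let $f\in\N\K$ and write $f=mh$ as in (L4). Then $h\in(\N\cap\M)\K$ by Lemma~\ref{L:Split}(a). This is a product of two partial normal subgroups of the locality $(\M,\Delta,S)$ (see \cite[Lemma~2.12]{Che22}). By \cite[Theorem~1]{Hen15}, it follows that $h=bk$ with $b\in\N\cap\M$, $k\in\K$ and $S_h=S_{(b,k)}$. Hence $S_f=S_{(m,b,k)}$, and so $f=(mb)k$ is $S$-split by (L1) and (L2). With (L3), this gives the last assertion and $\N\K=\K\N$. If $f\in S$, then both factors normalize $S$. So \eqref{E:Sylow}, applied in $N_\L(S)$, gives $S\cap\N\K=T(S\cap\K)$.

The set $\N\K=\K\N$ is closed under inversion, and it is closed under products by Lemma~\ref{L:Cosets}. Let $x\in\N\K$ and $y\in\L$ with $(y^{-1},x,y)\in\D$. Choose $S$-split factorizations $x=nk$ with $k\in\K$ and $y=mh$. Then $S_{y^{-1}}=S_y^y\leq S_{(h^{-1},m^{-1})}$, so by (L3) there is an $S$-split factorization $y^{-1}=m'h^{-1}$. Now Lemma~\ref{L:Cosets} gives $x^y\in\N k^h\subseteq\N\K$.
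\end{proof}

\end{document}
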